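\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}
\newtheorem{prob}{Problem}

\renewcommand{\Re}{\mathbb R}
\newcommand{\BB}{\mathbf B^d}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C^\infty_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Symmetry groups and limits of monostatic bodies]{A characterization of the symmetry groups and the limits of monostatic convex bodies in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

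\subjclass[2020]{52A20, 52A27, 52B15}
\keywords{monostable, mono-monostatic, symmetry, approximation}

\begin{abstract}
Domokos, L\'angi and V\'arkonyi showed that the symmetry groups of mono-monostatic convex bodies in $\Re^3$ are the finite subgroups of $\OO(2)$, and that each of them occurs arbitrarily close to a ball. We strengthen this result in two directions. First, we determine the possible symmetry groups in every dimension $d\geq 3$, both for smooth bodies and for polytopes. Second, we replace the ball by other bodies. We characterize the convex bodies that are limits of monostable polytopes with a prescribed symmetry group, which settles the last of three problems of Conway. We do the same for mono-monostatic polytopes, provided that the limit is smooth, or strictly convex, or has a null set of equilibrium points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monostable shapes}
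A homogeneous convex body is \emph{monostable} if it has only one stable resting position on a horizontal plane. The first monostable polyhedron appeared in the 1969 paper \cite{GG}, together with three problems of Conway (see also \cite[Problem B12]{CFG}). Two of them, on rotational symmetry and on the ratio of diameter to girth, were solved by L\'angi \cite{langi}. The third one is the following.

\begin{prob}[Conway]\label{prob:conway}
Which convex bodies can be approximated arbitrarily well by monostable polyhedra? Is the ball one of them?
\end{prob}

L\'angi proved that the ball can be so approximated, and so can every nondegenerate smooth body that is itself monostable. The general question remained open.

\subsection{Mono-monostatic shapes}
A monostable body with only one unstable position is called \emph{mono-monostatic}. There is no such body in the plane \cite{DPR}. In $\Re^3$ the first one was found by V\'arkonyi and Domokos \cite{gomboc}, and the possible symmetries were determined in \cite{DLV}.

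\begin{thm}[Domokos, L\'angi and V\'arkonyi]\label{thm:DLV}
Up to conjugacy, the symmetry groups of smooth mono-monostatic bodies in $\Re^3$ are the finite subgroups of $\OO(2)$, and each of them occurs arbitrarily close to the unit ball. The same holds for polyhedra.
\end{thm}

Since then, Sloan \cite{sloan} has found analytic examples, Schettini Gherardini \cite{SG} has given an explicit polyhedral one, and L\'angi and Wang \cite{LW} have carried the construction over to non-Euclidean spaces. All these bodies are $3$-dimensional. A related problem of Gr\"unbaum and Loewner, which also concerns the least number of critical points of a function on the sphere under a centroid constraint, was solved in all dimensions $d\geq 3$ by Wang, Xiong and Yang \cite{WXY}.

Theorem~\ref{thm:DLV} leaves two questions which, to our knowledge, have not been answered: which groups occur in higher dimensions, and which bodies can take the place of the ball? These are the subject of this paper.

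\subsection{Basic concepts}\label{ss:con}
Throughout, $d\geq 3$, $\BB$ is the unit ball centered at the origin $o$, and limits of convex bodies are taken in the Hausdorff distance $d_H$. The \emph{first moment} of $K$ is $m(K)=\int_K x\,dx$, and $K$ is \emph{centered} if $m(K)=o$. A convex body is \emph{smooth} if its boundary is $C^1$-class. The empty set counts as connected.

A point $x\in\bd(K)$ is an \emph{equilibrium point} of the convex body $K$ with respect to $w\in\inter(K)$ if $x-w$ is an outer normal of $K$ at $x$. If $w$ is not mentioned, it is the center of mass. We call $x$ \emph{regular} if near $x$ the boundary is $C^2$-class with positive Gaussian curvature, and the distance from $w$, as a function on $\bd(K)$, has nonsingular Hessian at $x$. The number of negative eigenvalues of this Hessian is the \emph{index} of $x$.

We use two families of nondegenerate bodies (cf.\ \cite{DLV,LV}). The family $\F_c$ consists of the smooth convex bodies all of whose equilibrium points are regular. The family $\F_p$ consists of the polytopes in which every equilibrium point $x$ lies in the relative interior of the face $F$ with outer normal $x-w$; here the index of $x$ is $d-1-\dim F$. In both families the equilibrium points are finite in number. Those of index $0$ and $d-1$ are called \emph{stable} and \emph{unstable}, and they are the local minima and maxima of the distance from $w$. An element of $\F_c$ or $\F_p$ is \emph{monostable} if it has one stable point, and \emph{mono-monostatic} if it has one stable and one unstable point. For $d=3$ the latter is equivalent to having two equilibrium points in all.

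For $o\in\inter(K)$, let $\rho_K,h_K:\Sph\to\Re$ be the radial and the support function of $K$, let $F(K,u)$ be its face with outer normal $u$, and let $K^\circ$ be its polar, so that $h_{K^\circ}=1/\rho_K$. We collect some standard facts (see \cite{Schneider}).

\begin{rem}\label{rem:facts}
\begin{itemize}
\item[(a)] We have $\rho_K\leq h_K$, and the directions of the equilibrium points with respect to $o$ form the compact set
\[
E(K)=\{u\in\Sph:\rho_K(u)=h_K(u)\}.
\]
Hence, if $K_j\to K$, then any neighborhood of $E(K)$ contains $E(K_j)$ for large $j$. All local extremum points of $\rho_K$ lie in $E(K)$, and $\rho_K$ and $h_K$ have the same global minimum points and the same global maximum points.
\item[(b)] For almost every $u$ the face $F(K,u)$ is a single point, namely the gradient of the homogeneous extension of $h_K$. If such a $u$ is in $E(K)$, this gradient is parallel to $u$. Thus $h_K$ is locally constant on $\inter E(K)$.
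\item[(c)] Let $\CC$ be the family of convex bodies with $C^\infty$-class boundary and positive Gaussian curvature. Their support functions are the $C^\infty$-class functions $h$ for which $Q(h)=\nabla^2h+hI$ is positive definite, where $\nabla^2$ is the spherical Hessian. If $K\in\CC$, then $K^\circ\in\CC$, the set $E(K)$ is the critical set of both $\rho_K$ and $h_K$, and at its points the Hessians of these two functions have the same signature.
\item[(d)] Let $K$ be invariant under a group $G\subseteq\OO(d)$. Average the rotated copies of $h_K$ with a smooth probability density concentrated near the identity and invariant under conjugation by $\OO(d)$, and add a small positive constant. This gives $G$-invariant bodies $K_j\in\CC$ tending to $K$, with $h_{K_j}\to h_K$ locally in the $C^2$ norm on any open set where $h_K$ is $C^2$-class.
\item[(e)] A star-shaped body with a positive continuous radial function is convex if it has a local supporting hyperplane at every boundary point (Tietze's theorem, see \cite{Valentine}).
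\end{itemize}
\end{rem}

\subsection{Main results}
We regard $\OO(d-1)$ as the stabilizer of the last basis vector in $\OO(d)$. A closed subgroup $G$ of $\OO(d)$ is \emph{saturated} if it contains every orthogonal map that takes each $G$-orbit onto itself. Finite groups are saturated, since $\Re^d$ is not a finite union of proper subspaces.

\begin{thm}\label{thm:groups}
Let $d\geq 3$. Then
\begin{itemize}
\item[(i)] the symmetry group of any monostable element of $\F_c$ or $\F_p$ is conjugate to a saturated proper subgroup of $\OO(d-1)$, and
\item[(ii)] for any saturated proper subgroup $G$ of $\OO(d-1)$ and any $\eps>0$ there is some $K\in\F_c\cap\CC$ with exactly two equilibrium points, with symmetry group $G$, and with $d_H(K,\BB)<\eps$. Moreover, $h_K$ can be chosen as the restriction of a polynomial. If $G$ is finite, then there is also a polytope in $\F_p$ with the first three of these properties.
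\end{itemize}
\end{thm}

Thus the symmetry groups of mono-monostatic $d$-polytopes are exactly the finite subgroups of $\OO(d-1)$. For $d=3$ we recover Theorem~\ref{thm:DLV}. For $d\geq4$ smooth mono-monostatic bodies can have infinite symmetry groups, for example $\OO(d-2)$.

For the second theorem, consider the following properties of a $G$-invariant convex body $K$ with $o\in\inter(K)$.
\begin{itemize}
\item[(A)] All sets $\{\rho_K\leq t\}$ are connected, and $\rho_K$ has a global minimum point fixed by $G$.
\item[(B)] All sets $\{\rho_K\geq t\}$ are connected, and $\rho_K$ has a global maximum point fixed by $G$.
\end{itemize}

\begin{thm}\label{thm:limits}
Let $d\geq3$, and let $\F=\F_c$ or $\F=\F_p$. Let $G\subset\OO(d)$ be a finite group, and let $K$ be a centered, $G$-invariant convex body.
\begin{itemize}
\item[(i)] $K$ is a limit of monostable elements of $\F$ with symmetry group $G$ if and only if it satisfies \textup{(A)}.
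\item[(ii)] Assume that $K$ is smooth, or $K$ is strictly convex, or $E(K)$ has measure zero. Then $K$ is a limit of mono-monostatic elements of $\F$ with symmetry group $G$ if and only if it satisfies \textup{(A)} and \textup{(B)}.
\end{itemize}
\end{thm}

The existence part of Theorem~\ref{thm:DLV} is the case $d=3$, $K=\mathbf B^3$ of (ii). Part (i) requires no regularity of $K$, and for the trivial group it answers Problem~\ref{prob:conway}.

\begin{cor}\label{cor:conway}
A convex body $K\subset\Re^d$, $d\geq 3$, is a limit of monostable polytopes if and only if $B\cap\bd(K)$ is connected for every closed ball $B$ around the center of mass of $K$.
\end{cor}

The necessity of the conditions is elementary, and is close to the observation of \cite{gomboc} that monostatic bodies are minimally flat or thin. The work lies in their sufficiency, where equilibrium points must be removed without losing convexity or moving the center of mass.

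In Section~\ref{sec:construction} we construct invariant bodies with two equilibrium points. We prove Theorem~\ref{thm:groups} in Section~\ref{sec:groups}, and Theorem~\ref{thm:limits} in Section~\ref{sec:limits}.

\section{The construction of a $G$-invariant convex body with two equilibrium points}\label{sec:construction}

As in \cite{gomboc,DLV}, we deform the height function of the sphere until its first moment changes sign. The use of a twist, and the idea of prescribing $\rho_K^{d+1}$ rather than $\rho_K$, appear for $d=3$ in \cite{sloan}.

\begin{lem}\label{lem:construction}
Let $G$ be a closed subgroup of $\OO(d-1)$ that is not transitive on $\mathbb S^{d-2}$. Then $\BB$ is a limit of centered, $G$-invariant elements of $\F_c\cap\CC$ with exactly two equilibrium points.
\end{lem}

\begin{proof}
Invariant polynomials separate the orbits of a compact group, so there is a nonconstant $G$-invariant polynomial on $\mathbb S^{d-2}$. As $\mathbb S^{d-2}$ is connected, its even part or the square of its odd part is nonconstant. Thus there is an even, nonconstant, $G$-invariant polynomial $\psi$ on $\mathbb S^{d-2}$. It has finitely many critical values $c_0<\dots<c_k$, and its level sets have measure zero.

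Identify each rectangle $R_i=(-1,1)\times(c_{i-1},c_i)$ with $\Re^2$ by a diffeomorphism under which the reflection in the center of $R_i$ becomes $y\mapsto -y$. Let $\chi$ be a $C^\infty$-class function equal to $1$ on $[0,N]$ and to $0$ on $[N+1,\infty)$. For $t\in[0,1]$, rotating each $y\in\Re^2$ by the angle $\pi t\chi(|y|)$ defines a diffeomorphism of $R_i$ that is the identity outside a compact set. Let $F_t:\bigcup R_i\to(-1,1)$ be its first coordinate. For $u=(\sqrt{1-z^2}\,\omega,z)$ with $\omega\in\mathbb S^{d-2}$, set
\[
f_t(u)=\begin{cases}F_t(z,\psi(\omega))&\text{if }(z,\psi(\omega))\in\bigcup R_i,\\ z&\text{otherwise.}\end{cases}
\]
Near a point of the first kind $f_t$ is a composition of two submersions, and near a point of the second kind it equals $z$. Hence $f_t$ is a $G$-invariant Morse function whose only critical points are the two poles.

Since $f_t$ is even in $\omega$, the first $d-1$ coordinates of $\int_{\Sph} f_t(u)u\,du$ vanish. Let $H(t)$ be the last one. As $f_0=z$, we have $H(0)>0$. If $N\to\infty$, then $f_1\to-z$ almost everywhere and $|f_1|\leq1$, so $H(1)<0$ for large $N$. Fix such an $N$, and a $t$ with $H(t)=0$. For small $\eps>0$, the function $\rho_K=(1+\eps f_t)^{1/(d+1)}$ defines a body $K\in\CC$, and
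\[
m(K)=\frac1{d+1}\int_{\Sph}(1+\eps f_t(u))\,u\,du=o.\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{thm:groups}}\label{sec:groups}

\subsection{The proof of (i) of Theorem~\ref{thm:groups}}
Let $K$ be centered and monostable, with symmetry group $G$. Then $G$ fixes the stable point, so we may assume that $G\subseteq\OO(d-1)$. Since $K$ is a union of $G$-orbits, $G$ is saturated.

Suppose that $G=\OO(d-1)$. As $K$ has finitely many equilibrium points, none of them lies off the axis. Then $\rho_K$, as a function of the last coordinate $z$, has no local extremum in $(-1,1)$, so it is strictly monotone. This gives $\int_{\Sph}\rho_K^{d+1}z\,du\neq0$, a contradiction. For $d=3$ this last observation is due to Conway (see \cite{GG}).

\subsection{Restoring the center of mass}
In this subsection $G\subset\OO(d)$ is finite, $V$ is the subspace of its fixed points, and $\pi$ is the orthogonal projection onto $V$. The first moment of a $G$-invariant set lies in $V$, and $\pi$ is constant on orbits. Thus, if a $G$-invariant set $X$ of volume $s$ lies within distance $\delta$ of the orbit of $x$, then
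\begin{equation}\label{eq:moment}
|m(X)-s\,\pi(x)|\leq s\delta .
\end{equation}

A set \emph{positively spans} $V$ if every vector of $V$ is a nonnegative combination of its elements. Equivalently, no nonzero $v\in V$ has a nonnegative inner product with all of them. In this case some finite subset positively spans $V$ as well.

\begin{lem}\label{lem:degree}
Let $y_1,\dots,y_k\in V$ positively span $V$. Then there is some $\eta>0$ such that for any $\sigma>0$, any continuous map $\Phi:[0,\sigma]^k\to V$ satisfying $|\Phi(s)-\sum s_iy_i|\leq\eta\sigma$ has a zero.
\end{lem}

\begin{proof}
Choose $a\in(0,1)^k$ with $\sum a_iy_i=o$, and a linear right inverse $T$ of $s\mapsto\sum s_iy_i$. If $\eta$ is small, then $\sigma a+Tw\in[0,\sigma]^k$ for all $w\in V$ with $|w|\leq\eta\sigma$. The map $w\mapsto w-\Phi(\sigma a+Tw)$ takes this ball into itself, and by Brouwer's theorem it has a fixed point.
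\end{proof}

The next lemma plays the role of the controlling regions in \cite{langi}.

\begin{lem}\label{lem:centering}
Let $K$ be a centered, $G$-invariant convex body which is smooth or strictly convex, and is not a ball. Let $K_j\to K$ be $G$-invariant convex bodies. Then for large $j$ there are centered, $G$-invariant convex bodies $K_j'\to K$ such that $E(K_j')=E(K_j)$, and $\rho_{K_j'}=\rho_{K_j}$ near this set.
\end{lem}

\begin{proof}
Call $x\in\bd(K)$ \emph{good} if it is not an equilibrium point and belongs to no segment in $\bd(K)$. We first show that the good points span $\Re^d$. By (b) of Remark~\ref{rem:facts}, the open set $W=\Sph\setminus E(K)$ is not empty, which settles the strictly convex case. If $K$ is smooth, then $F(K,u)$ is a single good point for almost every $u\in W$. Suppose that all these points are orthogonal to some $v\neq o$. Then the derivative of the homogeneous extension of $h_K$ in direction $v$ vanishes on the cone over $W$. Hence $u+sv$ is an outer normal at such a point $F(K,u)$ for all small $s$, contradicting smoothness.

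Let $x$ be good, and let $n$ be an outer unit normal at $x$ fixed by the stabilizer of $x$; we obtain one by averaging. For a convex body $L$ near $K$, let $x_L$ be its boundary point on the ray through $x$, and set
\[
L[x,\tau]=\begin{cases}\{y\in L:\ip yn\leq h_L(n)+\tau\}&\text{if }\tau\leq0,\\
\conv(L\cup\{(1+\tau)x_L\})&\text{if }\tau\geq0.\end{cases}
\]
As $(L,\tau)\to(K,0)$, the symmetric difference of $L$ and $L[x,\tau]$ shrinks to $x$. For $\tau<0$ this follows from $F(K,n)=\{x\}$. For $\tau>0$, a supporting hyperplane of $L$ that separates an added point $y$ from $L$ also separates $(1+\tau)x_L$ from $L$. So any limit of such points $y$ lies in a common face of $K$ with $x$, and thus equals $x$.

We may assume that $V\neq\{o\}$. Choose good points $x_1,\dots,x_l$ whose projections form a basis of $V$. Around the points of their orbits take closed balls of a small radius $\delta$ whose radial projections to $\Sph$ are disjoint from each other and from $E(K)$. There is some $\tau_0>0$ such that for large $j$ and $|\tau_i|\leq\tau_0$, the modifications $K_j[x_i,\tau_i]$ and their images under $G$ take place in the concentric balls of radius $\delta/2$. Performing all of them gives a $G$-invariant body, which is convex by (e) of Remark~\ref{rem:facts}.

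The signed volume added along the orbit of $x_i$ is a continuous, strictly increasing function of $\tau_i$, and its range contains a neighborhood of $0$ independent of the large index $j$. For small $\sigma$ and $s_i,s_i'\in[0,\sigma]$, choose $\tau_i$ so that this volume is $s_i-s_i'$. By \eqref{eq:moment}, the first moment of the resulting body differs from $\sum(s_i-s_i')\pi(x_i)$ by at most $|m(K_j)|+l\delta\sigma$.

Let $\eta$ be given by Lemma~\ref{lem:degree} for the vectors $\pm\pi(x_i)$. We may assume that $l\delta\leq\eta/2$. Taking $\sigma=\sigma_j\to0$ with $|m(K_j)|\leq\eta\sigma_j/2$, we obtain centered bodies $K_j'\to K$. By (a) of Remark~\ref{rem:facts}, for large $j$ neither $K_j$ nor $K_j'$ has an equilibrium point with respect to $o$ in the cones over the chosen balls. The assertion follows.
\end{proof}

\subsection{The proof of (ii) of Theorem~\ref{thm:groups}}
A saturated proper subgroup of $\OO(d-1)$ is not transitive on $\mathbb S^{d-2}$. Thus (ii) follows from Lemma~\ref{lem:construction} and the next proposition, whose second part extends \cite[Theorem 2]{langi} to all dimensions.

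\begin{prop}\label{prop:approx}
Let $G\subseteq\OO(d)$ be saturated, and let $L$ be a centered, $G$-invariant convex body all of whose equilibrium points are regular. Then $L$ is a limit of centered bodies which have symmetry group $G$ and have the same number of equilibrium points of each index as $L$. These bodies can be chosen
\begin{itemize}
\item[(a)] in $\F_c\cap\CC$, with polynomial support functions on $\Sph$;
\item[(b)] in $\F_p$, if $G$ is finite.
\end{itemize}
\end{prop}

\begin{proof}[Proof of (a)]
A translation adds a linear function to the support function, and nondegenerate critical points persist under $C^2$-small perturbations. Hence, by (a), (c) and (d) of Remark~\ref{rem:facts}, we may assume that $L\in\CC$. For the same reason, any function that is $C^2$-close to $h_L$ is the support function of an element of $\F_c\cap\CC$ with the same numbers of equilibrium points. By polynomial approximation and averaging over $G$, choose such a function $f_0$ that is a $G$-invariant polynomial. It remains to remove its extra symmetries.

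For a complex polynomial function $f$ on $\Sph$, let $\deg f$ be the least degree of a polynomial representing it. The polynomials vanishing on $\Sph$ are the multiples of $|x|^2-1$, so a representative has least degree if and only if its leading form is not divisible by $|x|^2$. Since $|x|^2$ is irreducible over $\mathbb C$ for $d\geq3$, the degree is additive on products of nonzero functions.

Let $f,\tilde f$ be real polynomial functions, let $N$ be odd with $\deg\tilde f<(N-1)\deg f$, and let $\eps\neq0$. We claim that any $g\in\OO(d)$ preserving $\tilde f+\eps f^N$ preserves $f$, and hence also $\tilde f$. Indeed,
\[
\prod_{\zeta^N=1}(f\circ g-\zeta f)=(f\circ g)^N-f^N=\frac{\tilde f-\tilde f\circ g}{\eps}.
\]
The difference of two factors on the left is a nonzero multiple of $f$, so at most one factor has degree less than $\deg f$. Comparing degrees shows that the product is zero. As $N$ is odd, $f\circ g=f$.

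By Hilbert's finiteness theorem, the algebra of $G$-invariant polynomials on $\Sph$ is generated by some nonconstant $f_1,\dots,f_k$. They separate orbits and $G$ is saturated, so their common stabilizer is $G$. Take rapidly increasing odd numbers $N_1,\dots,N_k$, and then a small $\eps>0$. Translate the body with support function $f_0+\eps\sum f_i^{N_i}$ so that it becomes centered. Its support function is then $\ell+f_0+\eps\sum f_i^{N_i}$, where $\ell$ is linear and $G$-invariant. By the claim, any symmetry of this body preserves $f_k,f_{k-1},\dots,f_1$ in turn. Thus its symmetry group is $G$.
\end{proof}

\begin{proof}[Proof of (b)]
By (a), we may assume that $L\in\CC$ and that its symmetry group is $G$. Then any centered, $G$-invariant body sufficiently close to $L$ has symmetry group $G$. Indeed, by compactness all its symmetries are close to the finite set $G$. If one of them is not in $G$, then there is a symmetry $g\neq\mathrm{id}$ close to the identity. Consecutive powers of $g$ are close to each other and to $G$, so all powers of $g$ are close to the identity, which is impossible. Thus it suffices to find $G$-invariant polytopes. We do so in two steps.

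\emph{Step 1: sharpening the equilibrium points.}
Let $ru$, with $u\in\Sph$, be an equilibrium point. Write points as $\xi+(r-z)u$ with $\xi\in u^\perp$. Near $ru$ the body $L$ is given by $z\geq f(\xi)=\frac12\ip{A\xi}{\xi}+O(|\xi|^3)$, where $A$ is positive definite and $1/r$ is not an eigenvalue of $A$. Let $T_0$ and $T_1$ be the sums of the eigenspaces with eigenvalues less than and greater than $1/r$, respectively, and write $\xi=\xi_0+\xi_1$ accordingly. The index of $ru$ is $\dim T_1$. Choose $\alpha>1/r$ smaller than all eigenvalues on $T_1$, and replace $f$ near $\xi=o$ by the convex function
\[
f_\eps(\xi)=\max\left\{f(\xi),\ \eps^2+\eps|\xi_1|+\frac\alpha2|\xi_1|^2\right\}.
\]
This changes $f$ only where $|\xi|=O(\eps)$. Doing the same at all equilibrium points, with $\alpha$ constant along orbits, we obtain $G$-invariant convex bodies $L_\eps\to L$.

At an equilibrium point of $L_\eps$ with respect to $o$ in the modified region, we have $\xi=(r-z)\zeta$ for some subgradient $\zeta$ of $f_\eps$ at $\xi$. Here $\zeta=\lambda\nabla f(\xi)+(1-\lambda)\zeta'$, with $\lambda\in[0,1]$, $\zeta'\in T_1$ and $\ip{\zeta'}{\xi_1}\geq\alpha|\xi_1|^2$. Hence
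\[
\xi_0=(r-z)\lambda A\xi_0+O(|\xi|^2),\qquad |\xi_1|^2\geq(r-z)\alpha|\xi_1|^2-O(|\xi|^2|\xi_1|),
\]
with constants independent of $\eps$. Since $r\|A|_{T_0}\|<1<r\alpha$, for small $\eps$ this gives $|\xi|=O(|\xi|^2)$, and so $\xi=o$.

Now apply Lemma~\ref{lem:centering} to $L_\eps\to L$. We obtain a centered, $G$-invariant body $L'$, as close to $L$ as we wish, whose only equilibrium points are the points $x=(r-\eps^2)u$. For each of them $L'$ contains a neighborhood of $x$ in $x+T_0$. Furthermore,
\begin{equation}\label{eq:wedge}
L'\subset\{z\geq\eps^2+\eps|\xi_1|\},
\end{equation}
since this holds near $x$, and the right-hand side is a cone with apex $x$.

\emph{Step 2: inscribing polytopes.}
Take $G$-invariant polytopes $P_j\subseteq L'$ tending to $L'$ such that, for some fixed $b>0$, each of them contains the ball of radius $2b$ around $x$ in $x+T_0$, for every equilibrium point $x$. Let $w$ be the center of mass of $P_j$, and let $x_w$ be its orthogonal projection onto $x+T_0$. Then $\nu=x_w-w$ is orthogonal to $T_0$ and tends to $x$ as $j\to\infty$.

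For $y\in P_j$ write $y-x_w=y_0+y_1$ with $y_0\in T_0$ and $y_1\perp T_0$. By \eqref{eq:wedge}, there is some $c>0$ such that $\ip{y_1}{\nu}\leq-c|y_1|$ for all large $j$. Hence the face of $P_j$ with outer normal $\nu$ is $P_j\cap(x+T_0)$, and it contains $x_w$ in its relative interior. So $x_w$ is an equilibrium point of index $\dim T_1$.

Let $y$ be any equilibrium point of $P_j$. Set $y'=x_w+by_0/|y_0|$, or $y'=x_w$ if $y_0=o$. Since $y'\in P_j$,
\[
0\geq\ip{y'-y}{y-w}=b|y_0|-\ip{y_1}{\nu}-|y-x_w|^2\geq\min\{b,c\}\,|y-x_w|-|y-x_w|^2 .
\]
Thus $y=x_w$ or $|y-x_w|\geq\min\{b,c\}$. By (a) of Remark~\ref{rem:facts} applied to $P_j-w$, for large $j$ the points $x_w$ are all the equilibrium points of $P_j$. As $w$ is fixed by $G$, the polytope $P_j-w$ has the required properties.
\end{proof}

\section{The proof of Theorem~\ref{thm:limits}}\label{sec:limits}

In this section $G$ is finite, $V$ and $\pi$ are as in Section~\ref{sec:groups}, and $\|\cdot\|$ is the maximum norm on $\Sph$.

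\subsection{The necessity of (A) and (B)}
Let $K_j\to K$ be monostable and $G$-invariant. Their centers of mass lie in $V$ and tend to $o$, so we may assume that they are centered. The minimum point of $\rho_{K_j}$ is fixed by $G$, and any accumulation point of these points is a minimum point of $\rho_K$.

Suppose that $\{\rho_K\leq t\}$ is covered by two disjoint open sets and meets both. Then the same is true of $\{\rho_{K_j}\leq t+\eta\}$, if $\eta>0$ is small and $j$ is large. So $\rho_{K_j}$ has a local minimum in each open set, a contradiction. This proves (A), and (B) follows in the same way in the mono-monostatic case.

We turn to sufficiency. If $K$ is a ball, then (A) says that $G$ fixes a unit vector, and Theorem~\ref{thm:groups} applies. \emph{From now on $K$ is not a ball.} The next lemma, applied to $K$ and to $K^\circ$, shows that $\rho_K$ may be replaced by $h_K$ in (A) and (B).

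\begin{lem}\label{lem:rhoh}
For $t>0$, the set $\{\rho_K\leq t\}$ is connected if and only if $\{h_K\leq t\}$ is.
\end{lem}

\begin{proof}
The two projections map the compact set $\{(w,u)\in\Sph\times\Sph:h_K(u)\leq t\ip wu\}$ onto $\{\rho_K\leq t\}$ and $\{h_K\leq t\}$. All their fibers are spherically convex, and hence connected. So each image is connected if and only if the compact set is.
\end{proof}

\subsection{Removing stable points}
Our next lemma is a convex, equivariant version of the cancellation of local minima in Morse theory. We fill a basin almost up to its lowest pass, and then tilt the resulting plateau slightly towards the pass.

We use two results of Wasserman \cite{Wasserman}. First, invariant Morse functions are $C^2$-dense among the invariant $C^\infty$-class functions. Second, the coordinates in the Morse lemma can be chosen so that the stabilizer of the critical point acts orthogonally on the positive and on the negative variables.

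\begin{lem}\label{lem:filling}
Let $h_0:\Sph\to\Re$ be continuous, with all sets $\{h_0\leq t\}$ connected. Let $L\in\CC$ be $G$-invariant, and assume that $h=h_L$ is a positive Morse function with a unique global minimum point and with $\|h-h_0\|<\eta$.
\begin{itemize}
\item[(a)] There is a $G$-invariant $L'\in\CC$ such that $h_{L'}$ is a positive Morse function with exactly one local minimum, and $\|h_{L'}-h_0\|<3\eta$.
\item[(b)] If $h$ has a unique global maximum point, then we can also achieve that $h_{L'}$ has a unique global maximum point, and has no more local maxima than $h$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p$ be the global minimum point of $h$, and in case (b) let $q$ be its global maximum point. Both are fixed by $G$. The function $h_1=\max\{h_0,h_0(p)\}$ has connected sublevel sets, is minimal at $p$, and satisfies $\|h-h_1\|<\eta$ and $\|h_1-h_0\|<2\eta$.

Assume that $h$ has a local minimum other than $p$. By induction, it suffices to decrease the number of local minima while keeping the assumptions on $L$, with $h_1$ in place of $h_0$ and with the same $p$ and $q$, and in case (b) without increasing the number of local maxima. We call a critical point \emph{harmless} if its Hessian has a negative eigenvalue, and in case (b) also a positive one. A $C^2$-small perturbation of a function has only harmless critical points near a compact set of harmless ones.

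\emph{Step 1: the basin.}
Adding a small invariant function that is constant near each critical point, we may assume that different critical orbits have different values. Let $c$ be the supremum of those $t$ for which $\{h<t\}$ is disconnected. By Morse theory, $c$ is a critical value, $\{h<c\}$ is disconnected, and it becomes connected when the cells belonging to the critical points on level $c$ are attached. These points, which we call \emph{passes}, form one orbit, so they all have index $1$. In particular, $c<\max h$.

Let $D_0$ be the component of $\{h<c\}$ containing $p$, and let $D=\{h<c\}\setminus D_0$. Both sets are invariant. Some pass joins $D_0$ to $D$, hence every pass does, and therefore every component of $D$ is joined to $D_0$ by a pass. For $u\in D$, the connected set $\{h_1\leq h_1(u)\}$ contains $u$ and $p$, so it is not contained in $\{h<c\}$. Thus
\begin{equation}\label{eq:depth}
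c\leq h_1(u)+\|h-h_1\|\qquad\text{for all }u\in D.
\end{equation}

Around the passes choose disjoint Morse charts $\{(\xi,y)\in\Re^{d-2}\times\Re:|\xi|,|y|<4a\}$, permuted by $G$, in which
\[
h=c+|\xi|^2-y^2,\qquad D=\{y>|\xi|\}.
\]
The stabilizer of a pass preserves $D$, so $|\xi|$ and $y$ are invariant functions on the union of the charts. We take $a<1/4$ so small that $[c-a^2,c)$ contains no critical value, and set
\[
M=D\cap\{h\leq c-a^2\},\qquad C=\overline D\setminus\inter(M).
\]
Then $M$ is a compact domain with $C^\infty$-class boundary. Each of its components has a boundary point with coordinates $(o,a)$ in some chart. We call these points \emph{gates}.

\emph{Step 2: the tilt.}
Let $b$ be a $C^\infty$-class function with $b(0)=1$, $b'<0$ on $[0,a^2)$ and $b=0$ on $[a^2,\infty)$. Let $k\geq0$ be $C^\infty$-class, supported in $(-3a,3a)$, with $k(y)=1-y$ for $|y|\leq2a$. Put $\beta=b(|\xi|^2)k(y)$ in the charts and $\beta=0$ elsewhere, and let $\varphi_0=h-\beta$. We construct an invariant $C^\infty$-class function $\varphi$ on $\Sph$ which equals $\varphi_0$ outside a compact subset of $\inter(M)$, and has only harmless critical points in $M$.

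Stereographic projection from $p$ identifies $M$ with a compact domain in $\Re^{d-1}$, on which $G$ acts orthogonally. Let $\varphi_1$ be the harmonic function on $M$ that equals $\varphi_0$ on $\bd(M)$. It is invariant, and $C^\infty$-class up to the boundary.

On the part of $\bd(M)$ where $\beta\neq0$ we have $\beta=b(|\xi|^2)(1-\sqrt{a^2+|\xi|^2})$, whose derivative with respect to $|\xi|$ is negative for $0<|\xi|<a$. So the restriction of $\varphi_0$ to $\bd(M)$ has only two kinds of critical points. The gates are its global minima, and there the outer normal derivative of $\varphi_0$ is negative, as $\partial_y\varphi_0=1-2a>0$. The points with $\beta=0$ are its global maxima, and there $d\varphi_0=dh$, so the outer normal derivative is positive. By the maximum principle and Hopf's lemma \cite[Lemma 3.4]{GT}, the outer normal derivative of $\varphi_1$ has the same signs at these points. Hence
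\begin{equation}\label{eq:hopf}
\text{no convex combination of $d\varphi_0$ and $d\varphi_1$ vanishes on $\bd(M)$.}
\end{equation}

Let $\chi$ be an invariant cutoff function supported in $\inter(M)$ and equal to $1$ near the critical set of $\varphi_1$. We replace $\varphi_1$ by $\varphi_1+s\chi\psi$, where $s>0$ is small and $\psi$ is chosen below. The new function equals $\varphi_1+s\psi$ near all its critical points.
\begin{itemize}
\item In case (a) let $\psi(x)=-|x|^2$. Then the Laplacian is negative at the critical points, so they are harmless.
\item In case (b) let $\psi$ be the fundamental solution of the Laplace equation with pole $q\notin M$, and let $X=\nabla\psi/|\nabla\psi|^2$. If the gradient and the Hessian of $\varphi_1+s\psi$ both vanish at a point, then the function $X(\varphi_1+s\psi)=X\varphi_1+s$ vanishes there together with its differential. By Sard's theorem we can choose $s$ so that this never happens. Then the Hessians at the critical points are nonzero and traceless, so these points are harmless.
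\end{itemize}
Property \eqref{eq:hopf} is not affected by this change.

It remains to glue $\varphi_0$ to $\varphi_1$. The function $t=c-a^2-h$ is positive in $\inter(M)$ and has $\bd(M)$ as a regular zero set, so $\varphi_1-\varphi_0=tw$ with $w\in C^\infty(M)$. Let $\gamma$ be a convex $C^\infty$-class function with $\gamma(t)=0$ for $t\leq\sigma$ and $\gamma(t)=t-2\sigma$ for $t\geq3\sigma$. Set $\varphi=\varphi_0+\gamma(t)w$ on $M$. Where $t\leq3\sigma$, we have
\[
d\varphi=(1-\gamma')\,d\varphi_0+\gamma'\,d\varphi_1+O(\sigma),
\]
which is nonzero for small $\sigma$ by \eqref{eq:hopf}. Where $t\geq3\sigma$, we have $\varphi=\varphi_1-2\sigma w$, a $C^2$-small perturbation of $\varphi_1$. Thus $\varphi$ is as required if $\sigma$ is small.

\emph{Step 3: filling the basin.}
For $0<3\tau<a^2$, let $\theta$ be a convex $C^\infty$-class function with $\theta(t)=c-2\tau$ for $t\leq c-3\tau$ and $\theta(t)=t$ for $t\geq c-\tau$. Let $h_\tau=\theta\circ h$ on $D$ and $h_\tau=h$ elsewhere. This function is $C^\infty$-class. On $D$ we have $h\leq h_\tau\leq c$, so $\|h_\tau-h_1\|\leq\|h-h_1\|$ by \eqref{eq:depth}. Since $\theta(t)\geq t$ and $0\leq\theta'\leq1$, on $D$ we also have
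\[
Q(h_\tau)=\theta''\,dh\otimes dh+\theta'Q(h)+(\theta-h\theta')I\geq\theta'Q(h)+(1-\theta')hI.
\]
So $Q(h_\tau)$ has a positive lower bound independent of $\tau$. We may therefore fix a small $\eps>0$ such that, for all $\tau$, the function
\[
\tilde h=h_\tau+\eps\varphi
\]
is positive, $Q(\tilde h)$ is positive definite, and $\|\tilde h-h_1\|<\eta$. Outside $D$ and the charts, $\tilde h=(1+\eps)h$. Hence for small $\eps$ the point $p$, and in case (b) also $q$, remains the unique global extremum point of its kind.

We show that for small $\tau$ the function $\tilde h$ has no critical point in $C$, or in the charts outside $M$. On these sets $d\tilde h=\lambda\,dh-\eps\,d\beta$ with some $\lambda\geq\eps$. Outside the charts this is nonzero, because the only critical points of $h$ in $C$ are the passes. In a chart, the $\xi$-derivative is $2(\lambda-\eps b'k)\xi$, which vanishes only if $\xi=o$. For $\xi=o$ and $y\leq0$ we have $\partial_y\tilde h=-2(1+\eps)y-\eps k'(y)$, which is positive if $\eps$ was chosen small. For $\xi=o$ and $0\leq y\leq a$ we have
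\[
\partial_y\tilde h=-2y\,\theta'(c-y^2)+\eps(1-2y)\geq-2\sqrt{3\tau}+\frac\eps2,
\]
which is positive for small $\tau$.

On $M$, $\tilde h-\eps\varphi$ is constant. So the critical points of $\tilde h$ are those of $h$ outside $\overline D$, with unchanged indices, together with harmless ones in $M$. Since $h$ has a local minimum in $D$, the induction step is completed by an invariant Morse function that is $C^2$-close to $\tilde h$ and, by means of a cutoff, equal to it near $p$ and $q$.
\end{proof}

\subsection{Sufficiency for smooth or strictly convex bodies}\label{ss:smooth}
Let $K$ be smooth or strictly convex, and assume (A) and (B). Let $r<R$ be the extreme values of $\rho_K$, attained at the $G$-fixed points $p$ and $q$. For small $\delta>0$, the body $K+\delta\BB$ lies in the half-space $\{\ip xp\leq r+\delta\}$. Hence it lies in the interior of a large ball $B$ whose center is on the ray of $-p$ and whose boundary passes through $(r+\frac32\delta)p$. Set
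\[
K_\delta=B\cap\conv\left(K\cup(r+2\delta)\BB\cup(Rq+\delta\BB)\right).
\]
Then $K\subseteq K_\delta\subseteq K+2\delta\BB$. The only global extremum points of $h_{K_\delta}$ are $p$ and $q$. They are nondegenerate, since near them $h_{K_\delta}$ is the support function of $B$ and of $Rq+\delta\BB$, respectively. By (d) of Remark~\ref{rem:facts} and a Morse perturbation, we find $G$-invariant bodies $L\in\CC$, arbitrarily close to $K$, such that $h_L$ is a Morse function with unique global minimum and maximum points.

By Lemma~\ref{lem:rhoh}, we may apply (b) of Lemma~\ref{lem:filling} to $L$ with $h_0=h_K$, and obtain a body $L'$. The support function $1/\rho_{L'}$ of its polar is a Morse function with one local maximum and a unique global minimum point. By (B), we may apply (b) of Lemma~\ref{lem:filling} to this polar with $h_0=1/\rho_K$. Taking the polar again, we obtain $G$-invariant bodies $K_j\in\CC$ tending to $K$ whose radial functions are Morse functions with one local minimum and one local maximum. Lemma~\ref{lem:centering} and Proposition~\ref{prop:approx} now prove (ii) for $K$.

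If only (A) is assumed, we omit the ball $Rq+\delta\BB$ and apply (a) of Lemma~\ref{lem:filling} once. This proves (i) for $K$.

\subsection{Sufficiency for the remaining bodies}
By Subsection~\ref{ss:smooth}, the following lemma completes the proof of Theorem~\ref{thm:limits}. The parallel body $K+\delta\BB$ is smooth and inherits (A) and (B), but in general it is not centered, and this is what we have to repair.

\begin{lem}\label{lem:smoothing}
Let $K$ be a centered, $G$-invariant convex body satisfying \textup{(A)}. Then $K$ is a limit of smooth, centered, $G$-invariant convex bodies satisfying \textup{(A)}. If $K$ also satisfies \textup{(B)} and $E(K)$ has measure zero, then these bodies can be chosen to satisfy \textup{(B)} as well.
\end{lem}

\begin{proof}
Write $\rho=\rho_K$, $h=h_K$ and $r=\min\rho$, and let $p$ be a $G$-fixed minimum point of $\rho$. We shall find vectors $y_1,\dots,y_k$ that positively span $V$, and for all small $\sigma$ a continuous family $K(s)$, $s\in[0,\sigma]^k$, of $G$-invariant convex bodies. These bodies will satisfy (A), and (B) when required, they will tend to $K$ uniformly as $\sigma\to0$, and
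\begin{equation}\label{eq:family}
\left|m(K(s))-\sum s_iy_i\right|\leq\frac{\eta\sigma}2,
\end{equation}
where $\eta$ is given by Lemma~\ref{lem:degree}. This is enough: if $\delta$ is small compared to $\sigma$, then by Lemma~\ref{lem:degree} one of the smooth bodies $K(s)+\delta\BB$ is centered, and by Lemma~\ref{lem:rhoh} it inherits (A) and (B) from $K(s)$.

\emph{Step 1: truncations preserving \textup{(A)}.}
Let $X$ be the set of points $x$ such that $F(K,u)=\{x\}$ for some $u\notin E(K)$, and fix such $x$ and $u$. The normal cone at $x$ is generated by the limits of unit normals at smooth boundary points tending to $x$; this is \cite[Theorem 25.6]{Rockafellar} for the gauge function of $K$. Since $u$ is not parallel to $x$, some such limit $n_0$ is not parallel to $x$, and so $h(n_0)n_0\neq x$. Choose a compact neighborhood $N$ of $n_0$ in $\Sph$ and a cap $C=\{y\in K:\ip yu\geq a\}$, with $a<h(u)$, such that $h(n)n\notin C$ for all $n\in N$. The diameter of $C$ can be taken as small as we wish. For small $\eps\geq0$, intersect $K$ with the half-spaces
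\begin{equation}\label{eq:bevel}
\{y:\ip yn+\eps(\ip yu-a)\leq h(n)\},\qquad n\in N,
\end{equation}
and with their images under $G$. We call this \emph{beveling} $K$ at $x$. It removes only points of $C$ and of its images.

Let $bw$, with $w\in\Sph$ and $b>0$, be the point nearest to $o$ on the boundary of a half-space \eqref{eq:bevel}. For small $\eps$ it is close to $h(n)n$, so it is not in $C$. On the other hand, every point of $\inter(K)$ on this hyperplane belongs to $C$. Hence $b\geq\rho(w)$. The half-space does not change $\{\rho\leq t\}$ for $t<b$, and for $t\geq b$ it adds a spherical cap whose center $w$ already lies in $\{\rho\leq t\}$. Thus beveling at finitely many points preserves (A), with the same minimum point $p$.

Beveling decreases $\rho$ by $O(\eps)$. Conversely, there is a smooth boundary point $x'$ with $\ip{x'}u>a$ whose normal is interior to $N$. All boundary points near $x'$ have their normals in $N$, so in their directions $\rho$ decreases by at least a constant multiple of $\eps$. The removed volume $s$ is a continuous function of $\eps$. It is strictly increasing, because a boundary point of the beveled body that lies in $\inter(K)$ is removed by any larger $\eps$. So we may use $s$ as the parameter. Then $\rho$ changes by $O(s)$, and by \eqref{eq:moment} the first moment changes by $-s\pi(x)$, up to an error of at most $s\operatorname{diam}(C)$.

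\emph{Step 2: the family for \textup{(A)}.}
Assume first that some $G$-fixed minimum point of $\rho$ lies in $\inter E(K)$, and take it as $p$. Near $rp$ the boundary of $K$ is a piece of the sphere of radius $r$. On this piece choose points $x_2,\dots,x_k\neq rp$, from different orbits, such that $y_1=-rp$ and the vectors $y_i=\pi(x_i)$ positively span $V$. For instance, we may represent the orbits of the vertices of a small spherical simplex around $rp$.

To obtain $K(s)$, cut off a cap of volume $s_1$ by a hyperplane orthogonal to $p$. Then, for $i\geq2$, take the convex hull with the orbit of $(1+\tau_i)x_i$, where $\tau_i\geq0$ is chosen so that the added volume is $s_i$. As in Lemma~\ref{lem:centering}, these changes shrink to points as $\sigma\to0$, so \eqref{eq:family} follows from \eqref{eq:moment}. For $t<r$, the set $\{\rho_{K(s)}\leq t\}$ is empty or a cap around $p$. For $t\geq r$, it arises from $\{\rho\leq t\}$ by deleting finitely many open caps whose closures are disjoint and interior to this set. The boundaries of these caps are connected, as $d\geq3$. Hence $K(s)$ satisfies (A).

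Assume now that there is no such minimum point, and consider the compact set
\[
Z=\{v\in V\cap\Sph:\ip xv\leq0\text{ for all }x\in X\}.
\]
If $Z=\emptyset$, then there are points $x_i\in X$ for which the vectors $y_i=-\pi(x_i)$ are distinct and positively span $V$. Beveling $K$ at these points, with sufficiently small caps and with removed volumes $s_i$, gives the required family.

Suppose that $v\in Z$. The set $U$ of those $u\in\Sph$ for which $F(K,u)\subset\{\ip{\cdot}{v}>0\}$ is open and contains $v$. It is contained in $E(K)$, since otherwise (b) of Remark~\ref{rem:facts} would give some $x\in X$ with $\ip xv>0$. In particular,
\begin{equation}\label{eq:Z}
Z\subseteq\inter E(K),
\end{equation}
and so $h(v)>r$ by our assumption. Let $u$ be an outer unit normal at a boundary point $y$ with $\ip yv>0$. For $\mu>0$, any point $y'$ of $K$ with outer normal $u+\mu v$ satisfies $\ip{y'-y}{u+\mu v}\geq0\geq\ip{y'-y}{u}$, and hence $\ip{y'}v>0$. Thus the arc from $u$ to $v$ lies in $U$, except possibly for $u$. As $h$ is locally constant on $U$, we obtain
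\begin{equation}\label{eq:plateau}
h(u)=h(v).
\end{equation}

Choose $r_1$ with $r<r_1<\min_Zh$. For a convex body $L$ and $\lambda\in[0,1]$, let
\[
L_\lambda=(1-\lambda)L+\lambda\conv(L\cup r_1\BB).
\]
Its support function is a continuous nondecreasing function of $h_L$, so this operation preserves (A). The moment $m(L_\lambda)$ is a polynomial in $\lambda$ of degree at most $d+1$ \cite[Section 5.4]{Schneider}, and its coefficients depend continuously on $L$. Hence there is some $y^*\in V$ such that
\[
m(L_\lambda)=m(L)+\lambda y^*+o(\lambda)\qquad\text{as }(L,\lambda)\to(K,0).
\]
Let $v\in Z$. By \eqref{eq:plateau}, we have $\rho_{K_\lambda}=\rho$ on the open hemisphere around $v$. Furthermore, $\rho_{K_\lambda}\geq\rho$ everywhere, and $\rho_{K_\lambda}\geq\rho+\lambda(r_1-\rho)$ on the nonempty open set $\{\rho<r_1\}$. Therefore $\ip{y^*}v<0$ for every $v\in Z$.

It follows that $y_1=y^*$ and finitely many distinct vectors $y_i=-\pi(x_i)$, with $x_i\in X$ and $i\geq2$, positively span $V$. Let $L$ be obtained by beveling $K$ at the points $x_i$, with small caps and with removed volumes $s_i$. Then $K(s)=L_{s_1}$ is the required family.

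\emph{Step 3: the family for \textup{(A)} and \textup{(B)}.}
Let $K$ satisfy (B), with $G$-fixed maximum point $q$, and let $E(K)$ have measure zero. Then $\inter E(K)=\emptyset$, so by \eqref{eq:Z} the family of Step 2 is obtained by beveling alone. Thus $\|\rho_{K(s)}-\rho\|=O(\sigma)$. Taking smaller caps, we may assume that \eqref{eq:family} holds with $\eta\sigma/4$. Beveling may destroy (B), and we restore it as follows.

For a $G$-invariant convex body $L$ with $o\in\inter(L)$, let $L^\sharp$ be the star-shaped body with radial function
\[
\rho_L^\sharp(u)=\sup_\Gamma\,\min_{\Gamma}\rho_L ,
\]
where $\Gamma$ runs over the paths in $\Sph$ from $u$ to $q$. By its definition, $\rho_L^\sharp$ is continuous and invariant, satisfies $\min\rho_L\leq\rho_L^\sharp\leq\rho_L$, and is maximal at $q$. The map $\rho_L\mapsto\rho_L^\sharp$ does not increase distances in the maximum norm. The sets $\{\rho_L^\sharp>t\}$ are path connected. Hence each set $\{\rho_L^\sharp\geq t\}$ is the intersection of a decreasing sequence of compact connected sets, and (B) holds for $L^\sharp$. Also $K^\sharp=K$, because each connected set $\{\rho\geq t\}$ lies in one path component of $\{\rho>t'\}$ for every $t'<t$.

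Extending paths by short arcs shows that $\rho_L^\sharp$ is locally constant on the open set $\Omega=\{\rho_L^\sharp<\rho_L\}$. So at each boundary point $L^\sharp$ is either supported by a supporting hyperplane of $L$, or coincides locally with a ball around $o$. By (e) of Remark~\ref{rem:facts}, $L^\sharp$ is convex, and $\Omega\subseteq E(L^\sharp)$.

The set $\{\rho_L^\sharp\leq t\}$ is the union of $\{\rho_L\leq t\}$ and some components of $\Omega$. Since $q\notin\Omega$, each of these components has a boundary point, and there $\rho_L=\rho_L^\sharp\leq t$. Thus $L^\sharp$ satisfies (A) if $L$ does.

Consequently, the bodies $K(s)^\sharp$ form a continuous family satisfying (A) and (B), and their radial functions are within $O(\sigma)$ of $\rho$. The radial functions of $K(s)^\sharp$ and $K(s)$ differ by $O(\sigma)$, and only on $E(K(s)^\sharp)$. By (a) of Remark~\ref{rem:facts}, the measure of this set tends to $0$ uniformly as $\sigma\to0$. Hence $m(K(s)^\sharp)=m(K(s))+o(\sigma)$, and \eqref{eq:family} holds for the new family.
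\end{proof}

\section{Additional remarks}

\begin{rem}
By Corollary~\ref{cor:conway}, an ellipsoid in $\Re^3$ with semi-axes $a\leq b\leq c$ is a limit of monostable polyhedra if and only if $a=b$. By Theorem~\ref{thm:limits}, it is a limit of mono-monostatic polyhedra only if it is a ball.
\end{rem}

\begin{rem}
Theorem~\ref{thm:limits} also produces mono-monostatic polyhedra far from any ball. Let $\Sigma=[-1,1]^2\times\{0\}$. Rotating $\Sigma$ about a diagonal gives a double cone, and rotating it about a midline gives a cylinder. Let $K$ be the union of the upper half of the double cone and the lower half of the cylinder. This relative of the sphericon is convex, as both halves project onto $\Sigma$.

The first moment of each half with respect to the plane of $\Sigma$ equals, in absolute value, the moment of inertia of $\Sigma$ about the axis of rotation. This is $4/3$ for both axes. Since $K$ is symmetric under the half-turn about the vertical axis, it is centered.

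The boundary of $K$ is a union of possibly degenerate semicircles with endpoints on the perimeter of $\Sigma$, and the distance from $o$ is constant on each. These semicircles link the four midpoints of the sides into one chain, and the four vertices into another. The half-turn fixes the nearest point $(0,0,-1)$ and the farthest point $(0,0,\sqrt2)$. Thus (A) and (B) hold. Moreover, the equilibrium points lie on finitely many curves. Hence $K$, for which $\max\rho_K/\min\rho_K=\sqrt2$, is a limit of mono-monostatic polyhedra with symmetry group $C_2$.
\end{rem}

Finally, we point out two things that we have not proved. For $d\geq4$, the bodies obtained in (ii) of Theorem~\ref{thm:limits} may have saddle points, unlike those in Theorem~\ref{thm:groups}. Furthermore, although (A) and (B) are necessary for every $K$, our proof of their sufficiency does not cover bodies that are neither smooth nor strictly convex and have a set of equilibrium points of positive measure.

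\begin{ques}
Does (ii) of Theorem~\ref{thm:limits} hold for every centered, $G$-invariant convex body?
\end{ques}

\end{document}
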